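\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ip}[2]{\langle #1 \vert #2 \rangle}
\newcommand{\nm}[1]{\Vert #1 \Vert}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}

\begin{document}

\title{\bf Exact unitary evolution and a thermal bound on backscattering in quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the coupling between expanding and contracting solutions of the Wheeler-DeWitt equation in mini-superspace, and then eliminate it. Massar and Parentani obtained a unitary evolution of matter by dropping this coupling from their double adiabatic expansion. We replace their WKB waves by the solutions of a boundary value problem on a segment of imaginary length $L$. The resulting equation is still exact. Its coupling is at most $k/\sinh 2kL$, where $k^2$ is a lower bound on the real part of the squared gravitational momentum along the segment. The bound involves no gap, no upper bound on the matter energy and no small parameter, and its exponent is optimal. When $\Lambda>0$ and each term of the matter Hamiltonian obeys the dominant energy condition, the total mixing after a given radius is bounded by an explicit, exponentially small quantity that is independent of the matter content. There is then an exactly unitary evolution whose amplitudes are uniformly close to the adiabatic ones. For flat and open universes that start from a stiff era, we also show that the backscattering operator is a contraction placed between two Boltzmann factors. The Klein paradox is therefore bounded by a Planck law, and the bound is attained. Pair creation, radiative transitions and a recollapsing universe serve as examples.
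\end{abstract}

\newpage

\section{Introduction}

A wave that crosses a slowly varying medium departs from its WKB form in two ways. It is distorted, by an amount proportional to the gradient of the medium, and the distortion disappears when the gradient does. It is also reflected, an effect that is permanent and usually exponentially small. A decomposition on WKB waves does not separate the two, because both appear as a backward component.

In quantum cosmology this distinction decides whether matter evolves unitarily. Massar and Parentani \cite{MP1} expanded the solutions of the Wheeler-DeWitt (WDW) equation on instantaneous matter eigenstates and on WKB waves in the scale factor $a$. They found an exact first order system for the amplitudes of expanding and contracting universes. The expanding amplitudes evolve unitarily once the coupling between the two sets is dropped. That coupling is of order $\partial_a\ln p$, where $p$ is the momentum of gravity, and its integral is in general large.

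In a second paper \cite{MP2} the same authors argued, by a saddle point calculation, that the net effect of the coupling is exponentially small and roughly thermal. They left two difficulties. Processes in which backscattering alternates with matter transitions were only estimated. Moreover, in a de Sitter or matter dominated universe there are no asymptotic regions enclosing the interval of interest, so an additional principle is needed to say what a backward wave is. We supply such a principle and derive bounds that include all processes.

The first part of this article concerns an arbitrary system $u''+K(x)u=0$, where $K$ is an analytic operator. We call a wave forward at $x$ when its continuation vanishes at $x-iL$. If $\re K\ge k^2$ between these two points, the operator $B$ that couples forward and backward amplitudes obeys
\be
\nm{B}\le \frac{k}{\sinh 2kL}.
\label{i1}
\ee
No other definition of the amplitudes can improve the exponent.

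The second part concerns matter Hamiltonians that are sums of terms $a^{-3w}h$ with $h\ge0$ and $|w|\le1$. The terms need not commute, and the class contains interacting scalar fields. For $\Lambda>0$ we bound the total mixing between a radius $a$ and infinity by a function of $a$, $\Lambda$, $G$ and the spatial curvature alone. It decreases like $\exp(-2\sqrt\Lambda\,a^3/3G)$. Letting $L\to\infty$ then gives an exactly closed and unitary equation for the expanding amplitudes. Lastly we follow the solutions back to $a=0$. In a flat or open universe, the backscattering operator accumulated over the whole history has the form
\be
r=e^{-\pi\Omega/2}\,S\,e^{-\pi\Omega/2},\qquad \nm{S}\le1 ,
\label{i2}
\ee
where $\Omega$ is the momentum conjugate to $\ln a^3$ at the singularity, assumed bounded away from zero. These results are derived for matter with an arbitrary cutoff, with constants that do not depend on it. For the mixing bound and the unitary evolution we also remove the cutoff, at the price of an arbitrarily small fraction of the exponent.

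We now place these results among earlier ones. The unitarity of gravitational corrections has been studied in the Born-Oppenheimer approach, mostly order by order in $G$ \cite{BO}. Conserved positive inner products on solutions of the WDW equation have been built from asymptotic conditions \cite{Wald} or from a reference value of $a$ \cite{Mosta}. The existence of some exact splitting is indeed elementary, since any splitting can be transported by the equation. What has to be shown is that one such splitting stays close to the adiabatic amplitudes at every large radius and for every matter state.

The same mathematical problem occurs in reflection above a barrier. Bases with exponentially small couplings are usually obtained by truncating a divergent series at its smallest term \cite{Berry}. Rigorous exponential estimates exist for isolated parts of a spectrum \cite{Nenciu}, and semiclassical asymptotics exist for finitely many channels \cite{JP}. For one channel, Betz, Joye and Teufel \cite{BJT} determine the leading term of the optimal coupling, which is more than we do in that case. These are statements about a fixed system in the limit of a small parameter. Eq.~(\ref{i1}) holds at finite parameters, with explicit constants, for any number of channels and through any level crossing.

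Several of our tools are borrowed. Defining positive frequency by a Dirichlet problem in imaginary time is due to G\'erard and Wrochna \cite{GW}, who used it to construct analytic Hadamard states on one Cauchy surface. Our addition is an exact formula for the change of this definition from one surface to the next, together with its estimate. The estimate uses a one dimensional form of Kato's inequality \cite{Kato}. Bounds of the form $\sinh\int|B|$ are known for one channel \cite{Visser}. Finally, Planck spectra are familiar from separable models of third quantization \cite{third}. Eq.~(\ref{i2}) shows that they bound the non separable ones. To our knowledge, eqs.~(\ref{i1}), (\ref{i2}) and the matter independent estimates are new.

\section{The Euclidean treatment of coupled waves}

\subsection{Forward and backward amplitudes}\label{amp}

We begin with the freedom available in defining the amplitudes. Let $u(x)$ take values in a separable Hilbert space $\cH$ and obey
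\be
u''+K(x)\,u=0,\qquad K=K^\dagger .
\label{wave}
\ee
The current $J=2\re\ip{u}{iu'}$ is conserved. For an operator we write $\re X=(X+X^\dagger)/2$. All operators are bounded until section \ref{unb}.

Choose a differentiable operator $Z(x)$ such that $\rho=\re Z$ is positive and invertible. Choose also a differentiable invertible $N(x)$ with $NN^\dagger=(2\rho)^{-1}$. We define
\be
C=N^\dagger(Z^\dagger u+iu'),\qquad D=N^\dagger(Zu-iu').
\label{CD}
\ee
The inverse relations are $u=N(C+D)$ and $iu'=ZNC-Z^\dagger ND$. They give
\be
J=\nm{C}^2-\nm{D}^2 .
\label{J}
\ee
The evolution of $C$ and $D$ is controlled by the extent to which $Z$ fails to solve the Riccati equation,
\be
R=iZ'+Z^2-K .
\label{R}
\ee
Indeed, for $\xi=Z^\dagger u+iu'$ and $\eta=Zu-iu'$, eq.~(\ref{wave}) gives $i\xi'=Z^\dagger\xi-R^\dagger u$ and $i\eta'=-Z\eta+Ru$. Therefore
\be
iC'=H_+C-B^\dagger D,\qquad iD'=-H_-D+BC,\qquad B=N^\dagger RN,
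\label{sys}
\ee
where
\be
H_+=(N^\dagger Z^\dagger+i\partial_xN^\dagger)(N^\dagger)^{-1}-B^\dagger,\qquad
H_-=(N^\dagger Z-i\partial_xN^\dagger)(N^\dagger)^{-1}-B .
\label{Hpm}
\ee
At a point where $D=0$, one has $J'=2\im\ip{C}{H_+C}$. This vanishes for every $C$, so $H_+$ is hermitian. The same argument applies to $H_-$.

The choice $Z=P\equiv K^{1/2}$, $N=(2P)^{-1/2}$ defines the WKB amplitudes, which we call $C_0$ and $D_0$. For $x=a$, their components on the eigenvectors of $K$ are the coefficients of \cite{MP1}, up to dynamical phases. Eq.~(\ref{sys}) is then the main equation of that paper, with $R=iP'$.

To measure the effect of $B$, put $Q=\nm{C}^2+\nm{D}^2$. Eq.~(\ref{sys}) gives $|Q'|\le4\nm{B}\,\nm{C}\,\nm{D}\le2\nm{B}Q$. The operator $\cM$ that propagates $(C,D)$ across an interval thus obeys
\be
\nm{\cM^{\pm1}}\le e^{\epsilon}\qquad\mbox{whenever}\qquad \int\nm{B}\,dx\le\epsilon .
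\label{M}
\ee
Let $\sigma={\rm diag}(1,-1)$. Conservation of $J$ means $\sigma\cM\sigma=(\cM^\dagger)^{-1}$. In terms of the polar decomposition $\cM=U|\cM|$, the off diagonal part of $\cM$ is therefore $U(|\cM|-|\cM|^{-1})/2$. Its norm is at most $\sinh\epsilon$. A wave that enters the interval with $\nm{C}=1$ and $D=0$ leaves it with
\be
\nm{C}^2-1=\nm{D}^2\le\sinh^2\epsilon .
\label{sinh}
\ee

\subsection{A boundary value problem at imaginary distance}\label{eucl}

We now look for a $Z$ that makes $R$ small. A forward WKB wave $\exp(-i\int P\,dx)$ decreases when $x$ moves into the lower half plane, and a backward wave increases. This suggests calling a wave forward when it vanishes at some distance below the real axis.

Let $L(x)>0$ be continuously differentiable. We assume that $K$ is holomorphic in a neighbourhood of the region swept by the segments from $x$ to $\zeta=x-iL(x)$, and that
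\be
\re K(x-iy)\ \ge\ k^2(x,y)\ \ge\ 0,\qquad 0\le y\le L(x),
\label{hyp}
\ee
for some continuous function $k$. Let $F(z,\zeta)$ and $\tilde F(z,\zeta)$ be the operator solutions of
\[
F_{zz}+KF=0,\qquad \tilde F_{zz}+\tilde FK=0
\]
that vanish at $z=\zeta$ with unit derivative. We set
\be
Z(z,\zeta)=iF_zF^{-1},\qquad Z(x)=Z(x,\,x-iL(x)).
\label{Z}
\ee

We first check that this choice is admissible. Parametrize the segment by $z=\zeta+is$, with $0\le s\le L$. For a vector $g\neq0$, the function $v(s)=Fg$ obeys $v_{ss}=Kv$. Its norm $n=\nm{v}$ satisfies
\[
n\,n_{ss}+n_s^2=\nm{v_s}^2+\re\ip{v}{Kv}.
\]
Since $|n_s|\le\nm{v_s}$, it follows that $n_{ss}\ge k^2n$ as long as $n>0$. Compare $n$ with the solution of the scalar problem
\be
f_{ss}=k^2(x,L-s)\,f,\qquad f(0)=0,\quad f_s(0)=1 .
\label{f}
\ee
The Wronskian $n_sf-nf_s$ vanishes at $s=0$ and does not decrease. Hence $n/f$ does not decrease from its initial value $\nm{g}$, the norm $n$ stays positive, and
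\be
n\ge f\,\nm{g},\qquad n_s/n\ge f_s/f .
\label{comp}
\ee
The operator $F$ is invertible for small $s$, continuous in $s$, and bounded below by $f(s)$. It is therefore invertible along the whole segment. The same reasoning applies to $\tilde F^\dagger$, which obeys $v_{ss}=K^\dagger v$. At $s=L$ one has $v_s=Zv$, so that $\re\ip{v}{Zv}=nn_s$. We have obtained
\be
\nm{F^{-1}}\le\frac1{f(L)},\qquad \nm{\tilde F^{-1}}\le\frac1{f(L)},\qquad \re Z\ge\frac{f_s(L)}{f(L)} .
\label{est}
\ee

Next we compute $R$. At fixed $\zeta$, differentiating eq.~(\ref{Z}) gives $i\partial_zZ+Z^2-K=0$. Thus $R$ comes entirely from the motion of the end point: $R=i\zeta'\partial_\zeta Z$. The operator $Y=-\partial_\zeta F$ solves the same equation as $F$, with $Y=1$ and $Y_z=0$ at $z=\zeta$. The following Wronskians are independent of $z$ and can be evaluated at $z=\zeta$:
\[
\tilde FF_z-\tilde F_zF=0,\qquad \tilde F_zY-\tilde FY_z=1 .
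\]
The first says that $F_zF^{-1}=\tilde F^{-1}\tilde F_z$. Using the second,
\be
\partial_\zeta Z=i\,(F_zF^{-1}Y-Y_z)\,F^{-1}=i\,\tilde F^{-1}F^{-1}.
\label{dZ}
\ee
The coupling in eq.~(\ref{sys}) is therefore exactly
\be
B=-(1-iL')\,N^\dagger\tilde F^{-1}F^{-1}N .
\label{B}
\ee
It is the product of two Euclidean propagators, one down the segment and one back. Eq.~(\ref{est}) and $\nm{N}^2=\nm{(2\rho)^{-1}}$ now give our first result.

{\it Under the hypothesis (\ref{hyp}), eq.~(\ref{wave}) is equivalent to the system (\ref{sys}), with $H_\pm$ hermitian and
\be
\nm{B}\le\frac{\sqrt{1+L'^2}}{2f(L)f_s(L)} .
\label{main0}
\ee
When $k$ does not depend on $y$, this reads
\be
\nm{B}\le\frac{k\,\sqrt{1+L'^2}}{\sinh 2kL}.
\label{main}
\ee}

The eigenvectors of $K$ were never used. Crossings of its eigenvalues, real or complex, and transitions through intermediate states are all included.

From now on $k>0$ is independent of $y$, and $Z_L$ denotes the operator built on a segment of length $L$. Eqs.~(\ref{est}) and (\ref{dZ}) give $\nm{\partial_LZ_L}\le k^2/\sinh^2kL$. As long as eq.~(\ref{hyp}) holds on the longer segment, we thus have
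\be
\nm{Z_{L_2}-Z_{L_1}}\le k\,(\coth kL_1-1),\qquad L_1\le L_2 .
\label{LL}
\ee

\subsection{Recovery of the WKB amplitudes}\label{wkb}

The new amplitudes inherit the interpretation of $C_0$ and $D_0$ only if they are close to them. Let $\ell$ be a length over which $K$ varies, in the sense that
\be
\nm{P^{-1}[K(x-iy)-K(x)]P^{-1}}\le y/\ell,\qquad 0\le y\le \ell/2\le L .
\label{ell}
\ee
We assume $\delta\equiv1/(k\ell)\le1/5$ and estimate
\[
\Delta=P^{-1/2}ZP^{-1/2}-1 .
\]

Consider first the shorter segment of length $l=\ell/2$. Let $v$ solve $v_{yy}=K(x-iy)v$ with $v(0)=\varphi$ and $v(l)=0$, so that $-v_y(0)=Z_l\varphi$. Let $w=\sinh((l-y)P)\,(\sinh lP)^{-1}\chi$. Green's identity gives
\be
\ip{\chi}{(Z_l-P\coth lP)\varphi}=\int_0^l\ip{w}{[K(x-iy)-P^2]\,v}\,dy .
\label{green}
\ee
By eq.~(\ref{ell}), the modulus of the integrand is at most $(y/\ell)\nm{Pw}\,\nm{Pv}$. Since $\sinh((l-y)p)/\sinh lp\le e^{-yp}$ and $P\ge k$,
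\[
\int_0^l y^2\nm{Pw}^2dy\le\tfrac14\ip{\chi}{P^{-1}\chi}\le\frac{\nm{P^{1/2}\chi}^2}{4k^2}.
\]
Since $\re K\ge P^2/2$ on this segment,
\[
\int_0^l\nm{Pv}^2dy\le2\int_0^l\left(\nm{v_y}^2+\re\ip{v}{Kv}\right)dy=2\re\ip{\varphi}{Z_l\varphi}.
\]
For $X=P^{-1/2}Z_lP^{-1/2}$, the Schwarz inequality then yields
\[
\nm{X-\coth lP}\le\delta\sqrt{\nm{X}/2}.
\]
For $\delta\le1/5$ one has $\coth kl-1=2/(e^{1/\delta}-1)\le0.07\,\delta$. It follows first that $\nm{X}\le1.2$, and then that $\nm{X-1}\le0.85\,\delta$. By eq.~(\ref{LL}), passing from $l$ to $L$ adds at most $0.07\,\delta$. Thus
\be
\nm{\Delta}\le\frac1{k\ell}.
\label{Delta}
\ee

Whenever $K(x)$ is positive and invertible, we fix the remaining freedom by taking $N=(2P)^{-1/2}(1+\re\Delta)^{-1/2}$. Eq.~(\ref{CD}) becomes
\begin{align*}
C&=(1+\re\Delta)^{-1/2}\left[C_0+\tfrac12\Delta^\dagger(C_0+D_0)\right],\\
D&=(1+\re\Delta)^{-1/2}\left[D_0+\tfrac12\Delta\,(C_0+D_0)\right].
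\end{align*}
This map differs from the identity by at most $(1+\nm{\Delta})(1-\nm{\Delta})^{-1/2}-1$. For any $Z$ with $\nm{\Delta}\le1/4$ we therefore have
\be
\nm{(C,D)-(C_0,D_0)}\le2\nm{\Delta}\,\nm{(C_0,D_0)}.
\label{close}
\ee
A change of the amplitudes of relative size $1/k\ell$ has made their coupling exponentially small.

\subsection{Optimality of the exponent}\label{opt}

One may ask whether a better choice of $Z$ would give a larger exponent. Parametric resonance shows that it would not. Take a single channel with
\[
K=\omega^2(1+b\cos2\omega x),\qquad \omega=k+\frac1{2L},\qquad b=\frac{1-k^2/\omega^2}{\cosh2\omega L}.
\]
Then $\re K\ge k^2$ in the strip of width $L$. For small $b$, this equation has a solution that grows like $e^{\mu x}$, with $\mu=\frac14b\,\omega\,(1+O(b))$ \cite{LL}. As $kL\to\infty$,
\be
\mu=\frac{e^{-2kL}}{2eL}\,(1+o(1)).
\ee
If $Z$ and $\rho^{-1}$ are bounded on the real line, $Q$ is uniformly comparable to $|u|^2+|u'|^2$. Eq.~(\ref{M}) then requires $\sup\nm{B}\ge\mu$. Eq.~(\ref{main}) exceeds this unavoidable value only by a factor asymptotic to $4ekL$.

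\section{The Euclidean treatment in quantum cosmology}

\subsection{The energy condition and a solvable case}\label{model}

With the conventions and the operator ordering of \cite{MP1}, the WDW equation is
\be
\left[G^2\partial_a^2-\kappa a^2+\Lambda a^4+2Ga\,H_M(a)\right]\Xi=0,
\label{WDW}
\ee
where $\kappa$ is the spatial curvature. It has the form (\ref{wave}) with $x=a$. Section 2 thus applies to any analytic $H_M$, wherever eq.~(\ref{hyp}) holds.

To obtain bounds that do not refer to the matter content, we take $\Lambda>0$ and assume that $H_M$ is a finite sum
\be
H_M(a)=\sum_j a^{-3w_j}h_j,\qquad h_j\ge0,\qquad -1\le w_j\le1 .
\label{DEC}
\ee
The pressure of the $j$th term is $w_j$ times its energy density. Eq.~(\ref{DEC}) is therefore the dominant energy condition, imposed term by term. Non adiabatic transitions occur because the $h_j$ do not commute.

The natural variable is the volume. With $x=a^3$ and $\Xi=u/a$, eq.~(\ref{WDW}) becomes eq.~(\ref{wave}) with
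\be
K(x)=\frac{\Lambda-\kappa x^{-2/3}}{9G^2}+\sum_j x^{-\nu_j}K_j,\qquad K_j\ge0,\qquad 0\le\nu_j\le2 .
\label{K}
\ee
Here $\nu_j=1+w_j$ and $K_j=2h_j/9G$. The change of variable also produces a term $2/(9x^2)$, which we count in the sum.

It is useful to recall what happens for one channel and two powers,
\[
K=\frac{\omega^2+1/4}{x^2}+q^2x^{-\nu},\qquad \nu<2 .
\]
The solution that is forward at large $x$ is
\[
u=\sqrt x\;H^{(2)}_{i\gamma}\!\left(\frac{2q\,x^{1-\nu/2}}{2-\nu}\right),\qquad \gamma=\frac{2\omega}{2-\nu}.
\]
Since $H^{(2)}_{i\gamma}\propto J_{-i\gamma}-e^{-\pi\gamma}J_{i\gamma}$, it behaves at small $x$ like $\sqrt x\,(x^{-i\omega}+r\,x^{i\omega})$, with
\be
|r|=e^{-2\pi\omega/(2-\nu)} .
\label{bessel}
\ee
This is the thermal factor of the separable models \cite{third}. It is at most $e^{-\pi\omega}$ precisely when $\nu\ge0$, that is when $w\ge-1$. In section \ref{thermal} we shall see that this inequality survives for any number of non commuting terms.

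\subsection{The mixing after a given radius}\label{mix}

For $|\arg z|\le\pi/4$ and $0\le\nu\le2$, the real part of $z^{-\nu}$ is non negative. In this sector, matter can therefore only increase $\re K$. Put $\kappa_+=\max(\kappa,0)$ and suppose that $\Lambda a^2>\kappa_+$. Eq.~(\ref{hyp}) then holds with
\[
L=\lambda x,\qquad 0<\lambda\le1,\qquad k^2=\frac{\Lambda-\kappa_+x^{-2/3}}{9G^2}.
\]
The relevant large number is
\be
I(a)=kx=\frac{a^2\sqrt{\Lambda a^2-\kappa_+}}{3G}.
\label{I}
\ee
The right hand side of eq.~(\ref{main}) decreases with $k$, and $k$ does not decrease with $x$. We may thus freeze $k$ at its initial value and integrate. This gives our second result.

{\it For every Hamiltonian of the form (\ref{DEC}),
\be
\int_{a^3}^\infty\nm{B}\,dx\le\epsilon_\lambda(a)=\frac{\sqrt{1+\lambda^2}}{2\lambda}\,\ln\coth\big(\lambda I(a)\big).
\label{eps}
\ee
A normalized wave that is purely expanding at $a$ obeys eq.~(\ref{sinh}), with $\epsilon=\epsilon_\lambda(a)$, at all later radii.}

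We take $\lambda=1$ unless stated otherwise, and write $\epsilon(a)=\epsilon_1(a)$. For large $I$ it is close to $\sqrt2\,e^{-2I}$.

We next compare with the WKB amplitudes, in the range
\be
\Lambda a^2\ge2\kappa_+,\qquad I(a)\ge10 .
\label{range}
\ee
One has $|(x-iy)^{-\nu}-x^{-\nu}|\le\nu\,y\,x^{-\nu-1}$. Count the first fraction in eq.~(\ref{K}) as one term. Then all terms are positive, and passing from $x$ to $x-iy$ multiplies each of them by a number within $2y/x$ of one. The Schwarz inequality gives eq.~(\ref{ell}) with $\ell=x/2$. Hence, for $\lambda\ge1/4$,
\be
\nm{\Delta}\le2/I .
\label{DI}
\ee

The WKB amplitudes depend slightly on the variable used. Those of \cite{MP1} are built in $a$. Up to a constant normalization they correspond to
\[
Z=\left(K-\frac{2}{9x^2}\right)^{1/2}+\frac{i}{3x},
\]
for which $\nm{\Delta}\le1/(2I)$. By eq.~(\ref{close}), they differ from the pair $(C_0,D_0)$ built in $x$ by a relative amount of at most $1/I$.

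\subsection{Exactly unitary evolution}\label{exact}

The residual coupling is due to the end point $\zeta$, so we now send that point to infinity. As $|z|\to\infty$, $K(z)$ tends in norm to an operator not smaller than $\Lambda/9G^2$. There are thus $x_1$ and $k_1>0$ such that $\re K\ge k_1^2$ for $\re z\ge x_1$. These two numbers depend on the matter content, but they will not appear in the estimates.

For $x\ge x_1$, eq.~(\ref{LL}) shows that $Z_L$ converges uniformly to a limit $Z_\infty$, and eq.~(\ref{est}) gives $\re Z_\infty\ge k_1$. At constant $L$ one has $\nm{R}\le k_1^2/\sinh^2k_1L$. By eq.~(\ref{R}) the derivatives converge too, and
\be
iZ_\infty'+Z_\infty^2=K .
\label{ric}
\ee
We call $\cE_+$ the space of solutions with $iu'=Z_\infty u$.

The operator $Z_\infty$ extends to all $x>0$, including classically forbidden regions. On $\cE_+$, the inequality $J\ge c\,(\nm{u}^2+\nm{u'}^2)$ holds at $x_1$ for some $c>0$. Since $J$ is conserved and the propagator is bounded, it holds on any compact interval with a smaller $c$. Together with $J\le2\nm{u}\,\nm{u'}$ it gives
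\[
\frac4c\,\nm{u(x)}^2\ge J\ge2k_1\nm{u(x_1)}^2 .
\]
The map $u(x_1)\mapsto u(x)$ is thus bounded below, and it is invertible by continuity in $x$. The relation $iu'=Z_\infty u$ then defines $Z_\infty$ everywhere. It solves eq.~(\ref{ric}), and $2\re Z_\infty\ge c$.

Let $C_\infty$ and $D_\infty$ be the amplitudes built from $Z_\infty$. Their coupling vanishes. The space $\cE_+$ is given by $D_\infty=0$. Its orthogonal complement with respect to the current is the space $\cE_-$ given by $C_\infty=0$.

It remains to locate $Z_\infty$ without reference to $x_1$. Take $u\in\cE_+$, and let $C,D$ be its amplitudes for $L=x$. They satisfy
\be
D=N^\dagger(Z-Z_\infty)\,u=N^\dagger(Z-Z_\infty)N\,(C+D).
\label{DZ}
\ee
For $x\ge x_1$ one has $\nm{u}^2\le J/2k_1$, so eq.~(\ref{LL}) shows that $D\to0$ as $x\to\infty$. Propagate back from a distant point $x_2$. Section \ref{amp} gives $\nm{D(x)}\le\sinh\epsilon\,\nm{C(x_2)}+e^\epsilon\nm{D(x_2)}$, and the right hand side tends to $\sqrt J\sinh\epsilon$. By eq.~(\ref{J}),
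\be
\nm{D}\le\tanh\epsilon(a)\;\nm{C}\qquad\mbox{on }\cE_+ .
\label{tanh}
\ee
The vector $C+D=N^{-1}u$ is arbitrary. Eqs.~(\ref{DZ}) and (\ref{tanh}) therefore imply $\nm{N^\dagger(Z-Z_\infty)N}\le(e^{2\epsilon}-1)/2$. In the range (\ref{range}), this gives
\be
\nm{P^{-1/2}(Z-Z_\infty)P^{-1/2}}\le(1+\nm{\Delta})(e^{2\epsilon}-1)\le4e^{-2I}.
\label{ZZ}
\ee
Combining eqs.~(\ref{close}), (\ref{DI}) and (\ref{ZZ}), we reach our third result.

{\it For $\Lambda>0$ and every Hamiltonian of the form (\ref{DEC}), the WDW equation is equivalent, for all $a>0$, to two uncoupled equations with hermitian generators,
\be
i\partial_xC_\infty=H_+C_\infty,\qquad i\partial_xD_\infty=-H_-D_\infty .
\label{closed}
\ee
Here $H_\pm$ are given by eq.~(\ref{Hpm}) with $Z=Z_\infty$ and $B=0$. In the range (\ref{range}), every solution satisfies
\be
\nm{(C_\infty,D_\infty)-(C_0,D_0)}\le\frac5{I(a)}\,\nm{(C_0,D_0)} .
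\label{unif}
\ee}

The norm of $D_\infty$ is constant, and by eq.~(\ref{unif}) it is the limit of $\nm{D_0}$. Thus $\cE_+$ is exactly the set of solutions whose backward WKB amplitude disappears at late times. No other transported splitting agrees asymptotically with the adiabatic one. Eq.~(\ref{ZZ}) adds that the remote future is not needed to find it. One segment attached to the present radius determines it up to $4e^{-2I}$.

\subsection{The Klein paradox and its thermal bound}\label{thermal}

The splitting just found is adapted to large $a$. If the universe starts from a stiff era ($w=1$), the singularity provides a second splitting. The mismatch between the two is the backscattering accumulated over the whole history, and no redefinition removes it. We now bound it for $\kappa\le0$.

Collect the terms with $\nu=2$ and write
\be
K=\frac{\Omega^2+1/4}{x^2}+\sum_{0\le\nu<2}x^{-\nu}K_\nu,\qquad \Omega^2=\frac{2h_{\rm stiff}}{9G}-\frac1{36}.
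\label{Om}
\ee
The sum now includes the cosmological and curvature terms, and every $K_\nu$ is non negative. We assume $\Omega\ge\omega_0>0$. With $\tau=\ln z$ and $v=z^{-1/2}u$, the equation becomes
\be
v_{\tau\tau}+(\Omega^2+W)v=0,\qquad W=\sum_\nu e^{(2-\nu)\tau}K_\nu .
\label{v}
\ee

Consider the two vectors
\[
e^{\pm i\Omega\tau}(2\Omega)^{-1/2}(\Omega v\pm iv_\tau).
\]
In the strip $|\im\tau|\le\pi/2$ they obey a linear system whose coefficients are $O(\nm{W})$. Since $W$ decreases exponentially as $\re\tau\to-\infty$, they have limits that do not depend on $\im\tau$. We call these limits $C_{in}$ and $D_{in}$. They parametrize the solutions isomorphically, and $J=\nm{C_{in}}^2-\nm{D_{in}}^2$.

On $\cE_+$ one has $\nm{C_{in}}^2\ge J$, so the map $u\mapsto C_{in}$ is injective and has closed range. If a vector $c$ is orthogonal to that range, the solution with data $(c,0)$ is orthogonal to $\cE_+$ with respect to the current. It then lies in $\cE_-$, where $J\le0$, and this forces $c=0$. There is consequently an operator $r$ such that
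\[
D_{in}=r\,C_{in}\ \mbox{ on }\cE_+,\qquad C_{in}=r^\dagger D_{in}\ \mbox{ on }\cE_- .
\]

We now continue a solution $u\in\cE_+$ to the negative imaginary axis. It is the limit, as $L\to\infty$, of the solutions that take the same value at $x_1$ and vanish at $x_1-iL$. The monotonicity of $n/f$ found in section \ref{eucl} gives
\[
\nm{u(x_1-iy)}\le e^{-k_1y}\,\nm{u(x_1)} .
\]
The second derivative $-Ku$ decreases at the same rate, and hence so does the first. For $y\ge1$, $K$ is uniformly bounded on the horizontal segment from $x_1-iy$ to $-iy$, whose length is fixed. Thus $u$ and $u_z$ decrease exponentially along $z=-iy$.

On that axis $\tau=t-i\pi/2$ with $t$ real. Consider the current $j(t)=2\re\ip{v}{iv_t}$. By eq.~(\ref{v}),
\[
\frac{dj}{dt}=2\im\ip{v}{Wv}=-2\sum_\nu\sin\frac{\pi\nu}2\;e^{(2-\nu)t}\ip{v}{K_\nu v}.
\]
The energy condition makes every term absorptive. The current vanishes at $t=+\infty$. Its value at $t=-\infty$ is read from $C_{in}$ and $D_{in}$, using $e^{\mp i\Omega\tau}=e^{\mp i\Omega t}e^{\mp\pi\Omega/2}$. Integration gives the sum rule
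\be
\nm{e^{-\pi\Omega/2}C_{in}}^2-\nm{e^{\pi\Omega/2}D_{in}}^2
=2\sum_\nu\sin\frac{\pi\nu}2\int_{-\infty}^{\infty}\!dt\;e^{(2-\nu)t}\ip{v}{K_\nu v}\ \ge0 .
\label{sum}
\ee
Hence $S=e^{\pi\Omega/2}\,r\,e^{\pi\Omega/2}$ is a contraction.

If only $\nu=0$ occurs in the sum, the right hand side vanishes and $S$ is an isometry. In that case $S^\dagger$ is an isometry too. Indeed $F(z,\bar\zeta)=\tilde F(\bar z,\zeta)^\dagger$, so that $Z(x,\bar\zeta)=-Z(x,\zeta)^\dagger$. The solutions in $\cE_-$ therefore decrease along the positive imaginary axis, and the same integration applies to them. We have established our fourth result.

{\it Let $\Lambda>0$ and $\kappa\le0$, let $H_M$ have the form (\ref{DEC}), and let $\Omega\ge\omega_0>0$. Then
\be
r=e^{-\pi\Omega/2}\,S\,e^{-\pi\Omega/2},\qquad\nm{S}\le1 .
\label{r}
\ee
If $\kappa=0$ and all $w_j=\pm1$, the operator $S$ is unitary.}

Between eigenstates of $\Omega$, the backscattering amplitude is thus at most $e^{-\pi(\omega_m+\omega_n)/2}$, whatever transitions occur on the way. In the unitary case, the equation on the imaginary axis is $v_{tt}+(\Omega^2-e^{2t}K_0)v=0$. This is the WDW equation with the sign of the vacuum energy reversed, and $S$ is the scattering operator of that recollapsing universe. The sign reversal is the one familiar from the correspondence between cosmologies and domain walls \cite{ST}.

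We can now quantify the Klein paradox of \cite{MP1}. Take a wave that is purely forward at the singularity, $D_{in}=0$. Its components in $\cE_+$ and $\cE_-$ have data $(c,rc)$ and $(r^\dagger d,d)$, with $d=-rc$ and $C_{in}=(1-r^\dagger r)c$. The backward current at late times is
\be
\nm{D_\infty}^2=\nm{d}^2-\nm{r^\dagger d}^2=\ip{C_{in}}{{\cal N}C_{in}},\qquad {\cal N}=\frac{r^\dagger r}{1-r^\dagger r}.
\ee
The forward current increases by the same amount. Eq.~(\ref{r}) gives $r^\dagger r\le e^{-\pi\omega_0}e^{-\pi\Omega}$, and therefore
\be
{\cal N}\ \le\ \frac{e^{-\pi\Omega}}{2\sinh\pi\omega_0}\ \le\ \frac1{e^{2\pi\omega_0}-1}.
\label{planck}
\ee

In a third quantized theory, $\Tr{\cal N}$ is the mean number of pairs of universes created. Let $\cH$ be finite dimensional. H\"older's inequality for traces, applied to eq.~(\ref{r}), gives $\Tr(r^\dagger r)^m\le\Tr e^{-2\pi m\Omega}$. Summing over $m\ge1$,
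\be
\Tr{\cal N}\le\Tr\frac1{e^{2\pi\Omega}-1}.
\label{trace}
\ee
By eq.~(\ref{bessel}), a flat universe containing only stiff matter and $\Lambda$ attains eq.~(\ref{trace}), as well as the bound on $\nm{\cal N}$ in eq.~(\ref{planck}). At fixed $\Omega$, adding matter that obeys eq.~(\ref{DEC}) can only lower these two quantities.

\subsection{Unbounded matter Hamiltonians}\label{unb}

Even a single bosonic mode has an unbounded Hamiltonian. We therefore let the $h_j$ be non negative self adjoint operators whose form domains have a dense intersection $\cV$. We work in the range (\ref{range}), with $1/4\le\lambda<1$.

Let $A$ be the value of $K$ at some reference point. Let $\cT$ be the domain of $A^{1/4}$ and $\cT^*$ its dual, and let $\Pi_n$ be the spectral projector of $A$ on $[0,n]$. The truncated operators $\Pi_nh_j\Pi_n$ are bounded and non negative. The estimates of section \ref{mix} thus hold for them with constants independent of $n$.

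We use two standard facts \cite{LM}. First, the functions $v(y)$ with $v\in L^2(\cV)$ and $v_y\in L^2(\cH)$ have boundary values that fill $\cT$, continuously. Secondly, suppose that $K(x)$ is a continuously differentiable family of bounded, coercive, hermitian forms on $\cV$. Then eq.~(\ref{wave}) has a unique solution for data in $\cV\oplus\cH$, and this solution is continuous in that space.

Because $\lambda<1$, the form
\[
\int_0^L\left[\ip{w_y}{v_y}+\ip{w}{K(x-iy)v}\right]dy
\]
is bounded and coercive on such functions vanishing at $y=L$. The Lax-Milgram lemma gives a unique solution $v$ for each value $v(0)\in\cT$. Equating the form to $\ip{w(0)}{Zv(0)}$ defines a bounded $Z:\cT\to\cT^*$ with coercive real part.

The truncated boundary value problems are Galerkin approximations of this one, and $\Pi_n\to1$ strongly in all the spaces involved. By C\'ea's lemma, $Z_n\Pi_n\to Z$ and $Z_n^\dagger\Pi_n\to Z^\dagger$ strongly. Uniform coercivity then gives $\rho_n^{-1}\Pi_n\to\rho^{-1}$. The same argument, with $K$ independent of $y$ and $L=\infty$, gives $P_n\Pi_n\to P$. Thus eq.~(\ref{DI}) holds in the limit, and eq.~(\ref{CD}) defines $C$ and $D$ for data in $\cT\oplus\cT^*$. Moreover the truncated forms $Q_n$ converge strongly to
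\[
Q=\tfrac12\ip{\xi}{\rho^{-1}\xi}+\tfrac12\ip{\eta}{\rho^{-1}\eta}.
\]

Now take a solution with data $\psi=(u,u')$ in $\cV\oplus\cH$. Start the truncated equation at a point $x$ from $\Pi_n\psi(x)$, so that $Q_n(x)\to Q(x)$. The energy estimate bounds the truncated data $\psi_n$ in $\cV\oplus\cH$, and $u_n''$ in the dual of $\cV$, uniformly in $n$ on compact intervals. By uniqueness, $\psi_n$ converges weakly to $\psi$ at any other point $x'$. At that point,
\[
Q_n[\psi_n]\ \ge\ 2\re Q_n[\psi_n,\Pi_n\psi]-Q_n[\Pi_n\psi]\ \longrightarrow\ Q[\psi].
\]
Hence $Q(x')\le e^{2\epsilon_\lambda}Q(x)$ for either order of the two points, with $\epsilon_\lambda$ evaluated at the earlier one. By density, eq.~(\ref{M}) holds on all of $\cH\oplus\cH$. The current is still conserved, so eq.~(\ref{sinh}) follows with $\epsilon=\epsilon_\lambda(a)$.

The exact splitting survives as well. Since $\epsilon_\lambda\to0$, the forms $Q(x)$ on the space of solutions converge in norm to a form $Q_\infty$. At each $x$ the current is represented, relative to $Q(x)$, by a self adjoint involution. These involutions therefore converge in norm. The eigenspaces $\cE_\pm$ of the limit are orthogonal, and $J=\pm Q_\infty$ on them.

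On $\cE_+$ one has $2\nm{D}^2=Q-J\to0$, so eq.~(\ref{tanh}) follows as before, with $\epsilon_\lambda$. Give $\cE_+$ the norm $\sqrt J$. The map $u\mapsto C(x)$ from $\cE_+$ to $\cH$ is invertible, by the argument used for $C_{in}$. Its modulus lies between $1$ and $\cosh\epsilon_\lambda$. Its unitary polar factor thus defines amplitudes that evolve exactly unitarily. They differ from $C$ by a relative amount of at most $\cosh\epsilon_\lambda-1$.

\section{Applications}

We first return to the two processes studied in \cite{MP1}, beginning with pair creation. Any finite set of modes of a minimally coupled scalar field has a Hamiltonian of the form
\be
H_M=\int d^3x\left[\frac{\Pi^2}{2a^3}+\frac a2(\nabla\phi)^2+a^3V(\phi)\right],
\ee
where the zero point energy is not subtracted. For $V\ge0$ this is eq.~(\ref{DEC}), with $w=1$, $-1/3$ and $-1$. Section \ref{unb} applies with no restriction on the occupation numbers.

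A normalized wave that is purely expanding at radius $a$ thus acquires a backward current of at most
\be
\sinh^2\epsilon_\lambda(a)\simeq\frac{1+\lambda^2}{\lambda^2}\,\exp\left(-\frac{4\lambda\,a^2\sqrt{\Lambda a^2-\kappa_+}}{3G}\right),
\ee
where $\lambda$ may be taken as close to one as desired. The bound does not depend on the number of modes, on the mass or on the self interaction. For a free mode of wave number $q$, the instantaneous energies have branch points at $a=\pm iq/m$, which govern pair creation. They do not enter the bound, because the operator $K$ is regular there.

For comparison, consider the exactly expanding wave in an empty flat de Sitter universe. The last formula of section \ref{mix} shows that, in the amplitudes of \cite{MP1}, it carries a backward component of relative size close to $1/(6I)$. This component is pure distortion.

The second process is the decay of a two level atom, with masses $M$ and $m$, by emission of a quantum of wave number $q$. It takes place in a flat universe with $\Lambda=0$, filled with dust of energy $E_T$:
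\be
H_M=E_T+\begin{pmatrix}M&0\\0&m\end{pmatrix}+\frac1a\begin{pmatrix}0&g/\sqrt q\\ g/\sqrt q&q\end{pmatrix}.
\ee
With $x=a^{3/2}$ and $\Xi=a^{-1/4}u$, one finds $K=8H_M/9G+5/(36x^2)$. The last matrix becomes non negative when $g^2/q^2$ is added to it, and $1/a=x^{-2/3}$. Thus $K$ has the form (\ref{K}), with $\Lambda$ replaced by $8GE_T$ and $\kappa$ by $8Gg^2/q^2$. Eqs.~(\ref{eps}), (\ref{closed}) and (\ref{unif}) used only that form. They apply, in the variable $x$, with
\be
I(a)=\frac{2a}3\sqrt{\frac{2\,(aE_T-g^2/q^2)}{G}} ,
\ee
the first condition in eq.~(\ref{range}) becoming $aE_T\ge2g^2/q^2$. The estimates stay uniform as $g\to0$, when the avoided crossing of the two levels closes.

Finally, consider a closed universe with $\Lambda=0$. This is the second case for which \cite{MP2} found no way to isolate backscattering. Let $H_M=E+\sum_ja^{-3w_j}h_j$, with $E>0$, $h_j\ge0$ and $0\le w_j\le1/3$, and use $x=a$. Since $\re z^{1-3w_j}\ge0$ in the right half plane,
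\be
\re K(a-iy)\ge\frac{2GEa-a^2+y^2}{G^2}\ge k^2=\frac{a\,(2GE-a)}{G^2}\qquad\mbox{for all }y .
\ee
For $0<a<2GE$ we may therefore let $L\to\infty$ at once. By the argument leading to eq.~(\ref{ric}), the two sectors decouple exactly.

Eq.~(\ref{ell}) holds here with $\ell=\min(a,2GE-a)$. Indeed, for $y\le\ell$ the term $2GEz-z^2$ changes by at most $y\,(2GE-\ell)$ from its value $\ell\,(2GE-\ell)$. The other terms change by a fraction of at most $y/a$. Wherever $k\ell\ge5$, the exactly unitary amplitudes thus differ from those of \cite{MP1} by a relative amount of at most $2/(k\ell)$. A boundary condition at $a=0$ or $a=\infty$ may relate the two sectors, but nothing couples them in between.

\section{Conclusion}

We have defined expanding and contracting universes by a boundary value problem at complex values of the scale factor. The WDW equation keeps the first order form found by Massar and Parentani. Its coupling term becomes a product of two Euclidean propagators, bounded by eq.~(\ref{main}) with an optimal exponent. With $\Lambda>0$ and the energy condition (\ref{DEC}), the coupling can be removed entirely, and the resulting unitary amplitudes stay close to the adiabatic ones for all matter states. The backscattering that remains between the singularity and late times obeys the sharp thermal bound (\ref{r}).

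These results have limits. The optimality shown in section \ref{opt} refers to the hypothesis (\ref{hyp}) and concerns only the exponent. The thermal bound has been proved for $\kappa\le0$, for $\Omega$ bounded away from zero and with a cutoff on matter, although it does not depend on that cutoff. Everything is restricted to mini-superspace, and we have not addressed which boundary condition selects the state of the universe.

\end{document}
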